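\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hgt}{\mathrm{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}

\title[Integer points on sparse plane curves]{Integer points on sparse plane curves: Siegel's conjecture beyond Thue equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siegel conjectured that the number of integer points on a curve $f(x,y)=0$ of positive genus is bounded in terms of the number of coefficients of $f$. Mueller and Schmidt proved a modified form of this conjecture for Thue equations. We treat all irreducible polynomials $f$ with $s+1$ terms and degree $n\geq n_0(s)$ that contain $x^n$ and $y^n$, with no restriction on the remaining monomials. If $f$ has height $H$, there are $\ll_s H^{8/n}(\log nH)^{c(s)}$ integer points. If $H$ is large and the lower order coefficients are not too large compared with the leading ones, the number of integer points is bounded in terms of $s$ alone. In particular, Siegel's conjecture holds for almost all such curves with a given set of monomials. The main new tool is a gap principle that does not rely on good rational approximations.
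\end{abstract}
\maketitle

\section{Introduction and statements of the results}

Let $f(x,y)$ be an irreducible polynomial with integer coefficients. Siegel \cite{Sie} proved that
\begin{equation}\label{eq}
f(x,y)=0
\end{equation}
has finitely many integer solutions if it defines a curve of positive genus. He suggested that their number has a bound depending only on the number of coefficients of $f$. Cubic Thue equations show that this cannot hold literally; see the introduction of \cite{MS88}. The problem has since been understood as that of removing the degree from the bound, while allowing some dependence on the lower order coefficients. It has been studied mainly for Thue equations. Our purpose is to study it for a general class of plane curves.

\medskip\noindent
\textbf{Definition of admissible polynomials.} Let
\begin{equation}\label{f}
f(x,y)=\sum_{i=0}^{s}a_ix^{p_i}y^{q_i}
\end{equation}
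have degree $n$, distinct monomials, and nonzero integer coefficients without a common factor. We call $f$ \emph{admissible} if it is irreducible over $\Q$, is not homogeneous, and contains both $x^n$ and $y^n$. We write $f=F+G$, where $F$ is a form of degree $n$ and $\deg G<n$. We put $H=\max|a_i|$ and $d_i=n-p_i-q_i$, and let $\mathcal N(f)$ be the number of solutions of \eqref{eq} in $\Z^2$.

\medskip\noindent
\textbf{Definition of $\rho$.} Let $\rho$ be the least real number $\geq2$ such that
\begin{equation}\label{rho}
|a_i|\leq \rho^{d_i}\min\big(|F(1,0)|,|F(0,1)|\big)\qquad\text{whenever } d_i>0.
\end{equation}

\medskip
We have $\rho\leq 2H$. In fact $\rho$ is bounded in terms of the coefficients of $G$ alone. For a Thue equation $F(x,y)=h$ we have $\rho\leq\max(2,|h|^{1/n})$.

In the following statements, $n_0(s)$ and $c=c(s)$ are suitable constants, and \emph{$f$ is an admissible polynomial with $s+1$ terms and degree $n\geq n_0(s)$}. The constant implied by $\ll_s$ or $O_s$ depends only on $s$.

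\begin{thm}\label{T1}
We have
$$\mathcal N(f)\ll_s \rho^{8/n}(\log n\rho)^{c}.$$
\end{thm}

\begin{thm}\label{T2}
Let $\delta>0$. If
\begin{equation}\label{bigH}
H\geq\max\big(\rho^{3sn},\exp(n^{1+\delta})\big),
\end{equation}
then
$$\mathcal N(f)\ll_{s,\delta}1.$$
\end{thm}

Both rest on the next result, which has no condition on the height.

\begin{thm}\label{T3}
Let $Y\geq\max(\rho^2,n^c)$. The number of integer solutions of \eqref{eq} with $\max(|x|,|y|)\geq Y$ is
$$\ll_s\log\Big(2+\frac{\log n}{\log\log Y}\Big).$$
Thus it is always $\ll_s\log\log n$, and it is $\ll_{s,\delta}1$ if $Y\geq\exp(n^\delta)$.
\end{thm}

\begin{cor}\label{C4}
If $d=n-\deg G\geq12s$, then
$$\mathcal N(f)\ll_s\rho^{8/n}(\log2\rho)^c+\log\Big(2+\frac{\log n}{\log d}\Big).$$
\end{cor}

For example, let $ax^n-by^n$ be irreducible of sufficiently large degree, and let $0\leq j<n$. Then
$$ax^n-by^n=x^jy^{n-1-j}+1$$
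has $(\log n)^{O(1)}$ solutions, uniformly in $a$, $b$ and $j$. If $\log|ab|\geq n^2$, the number of solutions is bounded by an absolute constant.

For fixed $n$ and bounded $\rho$, condition \eqref{bigH} excludes only finitely many polynomials. It also holds generically. Fix the monomials in \eqref{f}, choose integer coefficients in $[-X,X]$, and remove their common factor. For a proportion of choices tending to $1$, the polynomial is irreducible by Hilbert's theorem, $\rho\leq\log X$, and $H\geq X^{1/2}$. So Theorem \ref{T2} with $\delta=1$ proves Siegel's conjecture, in its original form, for almost all of these curves.

We recall what is known for Thue equations. Evertse \cite{Ev} and Bombieri and Schmidt \cite{BS} gave bounds independent of the coefficients of $F$. After work of Schmidt \cite{S87}, Mueller and Schmidt \cite{MS88} showed that $|F(x,y)|\leq h$ has
$$\ll s^2h^{2/n}(1+\log h^{1/n})$$
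solutions when $F$ is irreducible and has $s+1$ terms. Akhtari and Bengoechea \cite{AB} obtained a bound linear in $s$ when $n\geq s^2$ and the discriminant is large in terms of $n$ and $h$. Bengoechea \cite{Be} obtained $\ll sh^{2/n}$ when the discriminant is large in terms of $n$. Theorems \ref{T1} and \ref{T2} are counterparts for plane curves of the results in \cite{MS88} and \cite{AB}, respectively, apart from the dependence on $s$. Corollary \ref{C4} with $d=n$ gives back a bound for Thue equations that does not grow with the degree.

These works start from the fact that $x/y$ is an exceptionally good approximation to a root $\alpha$ of $F(x,1)$. The same approach applies when $G$ has sufficiently small degree; see Davenport and Roth \cite{DR} and Mueller and Schmidt \cite{MS95}. For a general curve, however, one knows at best that $|x/y-\alpha|\ll|y|^{-1}$. Neither Roth's theorem nor the usual gap principle then says anything. Finiteness comes from Siegel's theorem (see also Schinzel \cite{Sch}). Corvaja and Zannier \cite{CZ} used the Subspace Theorem to bound the number of integral points on curves with at least three points at infinity, in terms of the degree and the height. We know of no earlier unconditional bound for sparse curves with $\deg G\geq n-2$ that is independent of the degree, or polynomial in its logarithm. Some recent work on Thue equations takes the $abc$ inequality as a hypothesis (see \cite{Ch}). We use neither this nor any form of Vojta's conjecture.

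Some hypotheses of our kind are needed, as the curves $y=x^n$ and $(x-y)^n=x$ show. Moreover, the bound in Theorem \ref{T2} cannot be linear in $s$. Take $k$ even and $p(x)=\prod_{j=1}^m(x^k-j^k)$. By Hilbert's theorem, $ap(x)-bp(y)$ is irreducible for infinitely many reduced fractions $a/b\in(1,2)$. Here $s=2m$, $\rho$ is bounded, and there are at least $s^2$ solutions. Our constants, including $n_0(s)$, are very large, and we have not tried to optimize them. We have not been able to remove the power of $\log n$ from Theorem \ref{T1}.

The main step is Proposition \ref{Pmed}, a substitute for the strong gap principle. We eliminate the coefficients of $f$ by forming a determinant from several solutions. This determinant is a short sum involving high powers of rational numbers close to $1$. A form of Runge's method in many variables shows that if such a sum is very small, then it vanishes identically on a curve of low degree. The inequality of Brownawell, Masser and Voloch then gives a multiplicative relation among the solutions, and such relations are rare.

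Several ingredients have predecessors. McKinnon and Roth \cite{MR} developed the principle that rational points very close to a given point lie on special subvarieties. Salberger and Wooley \cite{SW} combined a descent through subvarieties with function field estimates for diagonal equations of high degree. The treatment of small solutions is the method of Bombieri and Pila \cite{BP}, with derivative bounds of the kind used by Binyamini, Novikov and Zak \cite{BNZ}. For large solutions we carry out Thue's method \cite{Thu} on the square of the curve; compare Vojta \cite{Voj}.

Section \ref{Spre} contains preliminaries. In Section \ref{Sstr} we state three propositions on small, medium and large solutions, and deduce the theorems from them. The propositions are proved in Sections \ref{Ssmall}, \ref{Smed} and \ref{Slarge}. Section \ref{Skey} proves the result on sums of high powers.

\section{Preliminaries}\label{Spre}

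\subsection{Notation and a reduction}
The length $\|P\|$ of a polynomial is the sum of the absolute values of its coefficients. For a vector, $|\cdot|$ is the maximum norm. For a reduced fraction we put $\hgt(a/b)=\log\max(|a|,|b|)$.

By Descartes' rule, \eqref{eq} has $O(s)$ solutions with $xy=0$. Changing the signs of the variables or exchanging them preserves admissibility and the numbers $s,n,H,\rho$ and $d=n-\deg G$. So from now on a \emph{solution} means a pair $\bm x=(x,y)\in\Z^2$ satisfying \eqref{eq} and
$$0<x\leq y.$$
We number the terms so that $a_0$ is the coefficient of $y^n$ and $a_s$ is that of $x^n$. Note that $s\geq2$. To a solution we attach
$$t=x/y,\qquad w=1/y,$$
with the same subscripts or primes as the solution. Then $g(t,w)=0$, where
\begin{equation}\label{g}
g(T,W)=W^nf(T/W,1/W)=\sum_{i=0}^sa_iT^{p_i}W^{d_i}.
\end{equation}
The polynomial $g$ is irreducible over $\Q$, has total degree $n$, and has leading term $a_sT^n$ as a polynomial in $T$. The polynomial $g(T,0)=F(T,1)$ has at most $s$ terms and a nonzero constant term. Hence each of its roots has multiplicity at most $s$.

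For $t\in\Q$, the polynomial $g(t,W)$ is not zero. By Descartes' rule, \emph{at most $s$ solutions share a value of $t$}.

\subsection{Intersections and determinants}

\begin{lemma}\label{Kh}
Let $k\geq1$. Suppose that $Q\in\Q[x,y]$ is not divisible by $f$, and can be written as a polynomial of degree at most $k$ in $x$, $y$ and the monomials $x^{p_i}y^{q_i}$. Then $f$ and $Q$ have $\ll_sk^{s+5}$ common zeros in $\R_{>0}^2$.
\end{lemma}
\begin{proof}
The set of common zeros is finite, since $f$ and $Q$ are coprime. In the coordinates $\log x,\log y$, it is defined by polynomials of degree at most $k$ in $s+3$ exponentials of linear forms. By Khovanskii's theorem, such a set has $\ll_sk^{s+5}$ connected components; see \cite{Kho} or \cite[Corollary 3.3]{GV}.
\end{proof}

\begin{lemma}\label{gp}
Let $I$ be a proper subset of $\{0,\dots,s\}$ with $m\geq1$ elements. Given a set of $S$ solutions, only $\ll_sS^{m-1}$ of the $m$-tuples from this set satisfy
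$$\det\big(x_j^{p_i}y_j^{q_i}\big)_{i\in I,\ 1\leq j\leq m}=0.$$
\end{lemma}
\begin{proof}
This is clear for $m=1$. By induction we may discard the tuples for which a fixed minor of order $m-1$, formed from the first $m-1$ solutions, vanishes. For the other tuples, the determinant is a nonzero polynomial in $(x_m,y_m)$. It has degree at most $n$ and misses a monomial of $f$, so it is not divisible by $f$. Lemma \ref{Kh} leaves $O_s(1)$ choices for $\bm x_m$.
\end{proof}

\begin{lemma}\label{cramer}
There are $O_s(1)$ solutions with $y<(H/s!)^{1/(sn)}$.
\end{lemma}
\begin{proof}
If there are sufficiently many, Lemma \ref{gp} provides $s$ of them for which the $(s+1)\times s$ matrix $(x_j^{p_i}y_j^{q_i})$ has rank $s$. The primitive vector $(a_0,\dots,a_s)$ is then proportional to the vector of signed maximal minors. These minors are integers of absolute value less than $H$, a contradiction.
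\end{proof}

\subsection{Classes of solutions}
Put $Y_0=\max(\rho^2,(8s)^{6s})$.

\begin{lemma}\label{classes}
The solutions with $y\geq Y_0$ can be divided into $O_s(1)$ classes so that, if $\bm x,\bm x'$ lie in the same class and $y,y'\geq Y\geq Y_0$, then
\begin{equation}\label{close}
|t-t'|\leq|t/t'-1|\leq Y^{-d/(4s)}\leq Y^{-1/(4s)}.
\end{equation}
\end{lemma}
\begin{proof}
For real $u$ let
$$\phi(u)=F(e^u,1)\Big/\max_{d_i=0}|a_i|e^{p_iu}.$$
The denominator is at least $|a_0|$. By \eqref{rho} and \eqref{g}, a solution with $y\geq Y_0$ satisfies
$$|\phi(\log t)|\leq\sum_{d_i>0}(\rho/y)^{d_i}\leq sy^{-d/2}=:\eta.$$

The real line is a union of at most $s$ intervals on each of which one term attains the maximum. On such an interval $\pm\phi(u)=1+\sum b_ie^{\lambda_iu}$, where the sum has between $1$ and $s$ terms and the $\lambda_i$ are distinct nonzero integers. Let $\Omega$ consist of the endpoints of these intervals and the zeros of $\phi\phi'$ inside them. Then $\Omega$ has $O(s^2)$ elements, and $|\phi|$ is monotone on each component of $\R\setminus\Omega$.

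Suppose that $|\phi|\leq\eta$ on a closed interval of length $s\varepsilon$ in one component. Let $\tau$ be the operator of translation by $\varepsilon$. The operator
$$\prod_i\frac{\tau-e^{\lambda_i\varepsilon}}{1-e^{\lambda_i\varepsilon}}$$
sends $1+\sum b_ie^{\lambda_iu}$ to $1$. Hence $1\leq\eta\coth(\varepsilon/2)^s\leq\eta(1+2/\varepsilon)^s$. This is false for $\varepsilon=4\eta^{1/s}$, because $\eta^{1/s}<1/2$.

Therefore, moving from $\log t$ in the direction in which $|\phi|$ decreases, we meet some $\omega\in\Omega$ with
$$|\log t-\omega|\leq4s\eta^{1/s}\leq8sy^{-d/(2s)}\leq y^{-d/(3s)}.$$
Assign each solution to one such $\omega$. Within a class we get $|t/t'-1|\leq4Y^{-d/(3s)}\leq Y^{-d/(4s)}$.
\end{proof}

\subsection{A Wronskian inequality}
The following is a form of the inequality of Brownawell and Masser \cite{BM} and Voloch \cite{Vol}; see also \cite[Lemma 6.1]{FMZ}.

\begin{lemma}\label{wr}
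Let $\phi_1,\dots,\phi_r$ be linearly independent meromorphic functions on a compact Riemann surface of genus $\mathfrak g$, and let $\phi=\phi_1+\dots+\phi_r$. Let $\Sigma$ be a finite set containing the zeros and poles of the $\phi_l$. Writing $v(\cdot)$ for the order at $v$, we have
$$\sum_{v\in\Sigma}\big(v(\phi)-\min_lv(\phi_l)\big)\leq\binom r2(|\Sigma|+2\mathfrak g-2),$$
and every summand is nonnegative.
\end{lemma}
\begin{proof}
The Wronskian of the $\phi_l$, divided by $\phi_1\cdots\phi_r$, defines a nonzero $\binom r2$-fold differential which is holomorphic outside $\Sigma$. The Wronskian is unchanged when any $\phi_l$ is replaced by $\phi$. So the differential has order at least $v(\phi)-\min_lv(\phi_l)-\binom r2$ at $v\in\Sigma$. Its divisor has degree $\binom r2(2\mathfrak g-2)$.
\end{proof}

\section{Strategy, outline and definitions}\label{Sstr}

We will prove the following three propositions. The degree is always assumed to be sufficiently large in terms of $s$.

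\begin{prop}\label{Psmall}
For $Y\geq3$, there are $\ll_sY^{4/n}(\log Y)^{O_s(1)}$ solutions with $y\leq Y$.
\end{prop}

\begin{prop}\label{Pmed}
There is an integer $c_1=c_1(s)\geq1$ with the following property. If
$$R\geq2,\qquad R^{c_1}\leq n,\qquad Y\geq Y_0,\qquad\log Y\geq R^{c_1}\log n,$$
then there are $O_s(1)$ solutions with $Y\leq y\leq Y^R$.
\end{prop}

\begin{prop}\label{Plarge}
If $\bm x_1$ and $\bm x_2$ lie in the same class and $\log y_1\geq n^8\log2H$, then $\log y_2\leq n^4\log y_1$.
\end{prop}

It is essential that the bound in Proposition \ref{Pmed} does not grow with $R$.

\medskip\noindent
\textbf{Definitions of $Y_S$ and $Y_L$.} Put
$$Y_S=\max\big(\rho^2,n^{2^{c_1}}\big),\qquad Y_L=(2H)^{n^8}.$$
We take $n_0(s)$ so large that $n\geq2^{c_1}$ and $Y_0\leq Y_S\leq Y_L$. A solution is \emph{small} if $y<Y_S$, \emph{medium} if $Y_S\leq y<Y_L$, and \emph{large} if $y\geq Y_L$.

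\begin{proof}[Proof of Theorem \ref{T3}]
Let $Y\geq Y_S$ and $\lambda_0=\log Y/\log n\geq 2^{c_1}$. For every $\lambda\geq\lambda_0$, Proposition \ref{Pmed} applies to the range
\begin{equation}\label{step}
n^\lambda\leq y\leq n^{\lambda R},\qquad R=\min(\lambda,n)^{1/c_1}.
\end{equation}
While $\lambda\leq n$, passing from $\lambda$ to $\lambda R$ multiplies $\log\lambda$ by $1+1/c_1$. So the number of solutions with $Y\leq y\leq n^n$ is
$$\ll_s\log\Big(2+\frac{\log n}{\log\lambda_0}\Big)\ll\log\Big(2+\frac{\log n}{\log\log Y}\Big).$$
For the last step, note that $\log\lambda_0\geq\frac12\log\log Y$ if $\log Y\geq(\log n)^2$. Otherwise the right side is $\gg\log\log n$.

Put $Y_1=\max(Y,n^n,(H/s!)^{1/(sn)})$. By Lemma \ref{cramer}, it remains to show that there are $O_s(1)$ solutions with $y\geq Y_1$. By $10c_1$ applications of \eqref{step}, every range
$$Y'\leq y\leq (Y')^{n^{10}},\qquad Y'\geq Y_1,$$
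contains $O_s(1)$ solutions. We use this first with $Y'=Y_1$. Since $\log2H\leq n^2\log Y_1$, the solutions with $y>Y_1^{n^{10}}$ are large. By Proposition \ref{Plarge}, those in any one class lie in a single further range of this kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Proposition \ref{Psmall} and the preceding proof with $Y=Y_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{bigH} we have $s!\leq2^{sn}\leq H^{1/3}$. Hence
$$Y':=(H/s!)^{1/(sn)}\geq\max\big(\rho^2,\exp(2n^\delta/(3s))\big).$$
Lemma \ref{cramer} deals with $y<Y'$, and Theorem \ref{T3} gives $O_{s,\delta}(1)$ solutions with $y\geq\max(Y',n^c)$. If $Y'<n^c$, then $n$ is bounded in terms of $s$ and $\delta$, and so is the number of solutions with $y<n^c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Proposition \ref{Psmall} deals with $y\leq Y_0$. Let $\bm x,\bm x'$ lie in one class, with $t\neq t'$ and $y\leq y'$. Then $|t-t'|\geq1/(yy')$, so \eqref{close} gives $y'\geq y^{d/(6s)}$. Thus the number of solutions with $Y_0\leq y\leq\max(n^c,e^d)$ is
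$$\ll_s1+\frac{\log\log n}{\log d}\ll\log\Big(2+\frac{\log n}{\log d}\Big).$$
For the rest, use Theorem \ref{T3} with $Y=\max(Y_0,n^c,e^d)$.
\end{proof}

\section{Small solutions, proof of Proposition \ref{Psmall}}\label{Ssmall}

We may suppose that $Y$ is an integer. Put
$$k=\min(n-1,\lceil\log Y\rceil),\qquad M=\binom{k+2}2.$$

\subsection{Division into arcs}
Let $\Gamma=xyf_y$ and $\vartheta=(yf_y)\,x\partial_x-(xf_x)\,y\partial_y$. On a branch $y=\varphi(x)$ of the curve on which $\Gamma\neq0$, we have $d/dx=\Gamma^{-1}\vartheta$. Hence $\varphi^{(j)}=Q_j/\Gamma^{2j}$, where
$$Q_0=y,\qquad Q_{j+1}=\Gamma\,\vartheta Q_j-2jQ_j\,\vartheta\Gamma.$$
By induction, $Q_j$ is a polynomial of degree at most $3j+1$ in $x$, $y$ and the monomials of $f$.

Consider those of the polynomials $\Gamma,\ y-Y,\ Q_1,\dots,Q_M$ that are not divisible by $f$; the first two are among them. Cut the interval $(0,Y]$ at the abscissae of the positive common zeros of $f$ with each of these. Cut it also at $Y$ and at the positive roots of $f(x,0)$. By Lemma \ref{Kh} there are $\ll_sk^{O_s(1)}$ cuts, and at most $s$ solutions lie above each cut.

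Over each remaining open interval $J$, the positive roots $y$ of $f(x,y)$ are simple and cannot cross $0$ or $Y$. So the part of the curve with $x\in J$ and $0<y\leq Y$ consists of at most $s$ analytic graphs $y=\varphi(x)$. On such a graph, each $\varphi^{(j)}$ with $j\leq M$ either has no zero or vanishes identically. Thus $|\varphi^{(j)}|$ is monotone for $j<M$.

\subsection{Counting on an arc}
Let $x\in J$ have distance at least $\sigma$ from the ends of $J$, and let $1\leq j<M$. Take the $j$th difference of $\varphi$, starting at $x$, with step $\sigma/(2j)$, in the direction in which $|\varphi^{(j)}|$ increases. The mean value theorem gives
$$|\varphi^{(j)}(x)|/j!\leq Y(4j/\sigma)^j/j!\leq Y(11/\sigma)^j.$$
The final bound also holds for $j=0$, and for the function $x$ in place of $\varphi$. So for $j<M$ and $a+b\leq k$, the $j$th Taylor coefficient of $x^a\varphi(x)^b$ at such a point has absolute value at most $(2Y)^k(22/\sigma)^j$.

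Take $M$ integer points on the graph whose abscissae lie in an interval of length $\lambda\sigma$ at distance at least $\sigma$ from the ends of $J$. Form the determinant of the monomials of degree at most $k$ at these points. It is the Vandermonde product of the abscissae times a determinant of divided differences. Its absolute value is therefore at most
$$M!\,(2Y)^{kM}(22\lambda)^{M(M-1)/2}\leq\Big(8Y(22\lambda)^{(k+3)/4}\Big)^{kM}.$$
For $\lambda=(8Y)^{-4/(k+3)}/23$ this is less than $1$, so the determinant vanishes.

Hence all integer points on this piece of the graph lie on a curve of degree at most $k<n$ defined over $\Q$. By Lemma \ref{Kh} there are $\ll_sk^{s+5}$ of them. Taking $\sigma=1,2,4,\dots$, we cover all but at most two integers in $J$ by $O(\lambda^{-1}\log Y)$ such intervals. Since $\lambda^{-1}\ll Y^{4/n}$, the proposition follows.\qed

\section{Sums of high powers of numbers close to $1$}\label{Skey}

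This section is independent of $f$. Fix positive integers $N$ and $r$, and let $n\geq2$ be any integer. In this section $c$ denotes a constant depending only on $N$ and $r$, which may change at each occurrence.

\medskip\noindent
\textbf{Definition of size.} Let $z=(z_1,\dots,z_N)$. A polynomial $P\in\Z[z]$ has \emph{size at most $D$} if $\deg P\leq D$ and $\|P\|\leq n^D$.

\medskip
Let $K\geq2$ be an integer. Writing $(1+z)^\nu=\prod_j(1+z_j)^{\nu_j}$, we consider
\begin{equation}\label{Delta}
\Delta(z)=\sum_{l=1}^rB_l(z)(1+z)^{\nu^{(l)}},
\end{equation}
where the $B_l$ have size at most $K$ and $\nu^{(l)}\in\{0,\dots,n\}^N$.

\begin{prop}\label{key}
There is a constant $A=A(N,r)$ with the following property. Let $L\geq K^A\log n$. Let $\zeta\in\Q^N$ be a point whose coordinates have a common denominator at most $e^{KL}$, with $0<|\zeta|\leq e^{-L}$ and $B_l(\zeta)\neq0$ for all $l$. If
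$$|\Delta(\zeta)|\leq\exp(-K^AL),$$
then $\Delta(\zeta)=0$, and there are $l\neq l'$ such that
$$\hgt\big((1+\zeta)^{\nu^{(l)}-\nu^{(l')}}\big)\leq K^AL.$$
\end{prop}

The degree of $\Delta$ may be as large as $Nn$, yet $n$ enters the hypotheses only through its logarithm. Accordingly, we never apply B\'ezout's theorem to $\Delta$.

\subsection{Elimination}
We need two standard facts. Let $D\geq2$.

\smallskip
(E1) \emph{Let $V\subset\C^N$ be the zero set of polynomials of size at most $D$. Then each $\Q$-irreducible component of $V$ has degree at most $D^N$, and is the zero set of polynomials of size at most $D^c$.}

Indeed, by the geometric and arithmetic B\'ezout inequalities \cite[\S\S1.2, 2.2]{KPS}, the component has degree at most $D^N$ and its primitive integral Chow form has coefficients at most $n^{D^c}$ in absolute value. The classical equations derived from the Chow form then have size at most $D^c$. They are obtained by substituting $S_i\cdot(1,z)$ for the $i$th group of variables, with generic skew-symmetric matrices $S_i$, and taking coefficients.

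\smallskip
(E2) \emph{Let $\mathfrak a\subset\C[z]$ be generated by polynomials of degree at most $D$. There is a positive integer $\mu\leq D^c$ such that $P^\mu\in\mathfrak a$ for every $P\in\sqrt{\mathfrak a}$.}

This is the effective Nullstellensatz of Koll\'ar \cite{Ko}.

\subsection{Restriction to curves}

\begin{lemma}\label{curve}
Let $D\geq K$, and let $X\subset\C^N$ be an irreducible curve of degree at most $D$ through the origin.

(i) If $\Delta$ does not vanish identically on $X$, it has order at most $D^c$ on each branch of $X$ at the origin.

(ii) Suppose that $\Delta$ vanishes identically on $X$, but no $B_l$ does. Then there are $l\neq l'$, an integer $b\neq0$, and $\mu\in\Z^N$ with $|\mu|\leq D^c$, such that
$$(1+z)^{b(\nu^{(l)}-\nu^{(l')})}=(1+z)^\mu\qquad\text{on }X.$$
\end{lemma}
\begin{proof}
We work on the smooth projective model of $X$, which has genus at most $D^2$. No $1+z_j$ vanishes identically on it. Let $\Sigma$ consist of the points at infinity, the points above the origin, the zeros of the $1+z_j$, and the zeros of those $B_l$ that do not vanish identically. Then $|\Sigma|\leq D^c$. Denote the terms in \eqref{Delta} by $\phi_l$.

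(i) Express $\Delta$ on $X$ as a linear combination, with nonzero coefficients, of some linearly independent $\phi_l$. At a point $v$ above the origin, these have order $v(\phi_l)=v(B_l)\leq KD$. Now apply Lemma \ref{wr}.

(ii) A minimal linear relation among the $\phi_l$ expresses some $\phi_l$ as a linear combination, with nonzero coefficients, of other terms which are linearly independent. Let $\phi_{l'}$ be one of these. By Lemma \ref{wr},
$$\deg(\phi_l/\phi_{l'})=\sum_{v\in\Sigma}\max\big(0,v(\phi_l)-v(\phi_{l'})\big)\leq D^c.$$
Thus $(1+z)^\nu$ has degree at most $D^c$ on $X$, where $\nu=\nu^{(l)}-\nu^{(l')}$.

The integer matrix $\mathcal M=(v(1+z_j))_{v\in\Sigma,\,j\leq N}$ has entries of absolute value at most $D$, and $|\mathcal M\nu|\leq D^c$. Let $b$ be the determinant of a maximal nonsingular submatrix. Cramer's rule gives $\mu\in\Z^N$ with $\mathcal M\mu=b\mathcal M\nu$ and $|\mu|\leq D^c$. (If $\mathcal M=0$, take $b=1$ and $\mu=0$.) The function $(1+z)^{b\nu-\mu}$ has no zeros or poles, and its value at the origin is $1$. So it equals $1$.
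\end{proof}

\subsection{A multiplicity estimate}
Let $\mathfrak m=(z_1,\dots,z_N)$.

\begin{lemma}\label{mult}
Let $D\geq K$. Let $\mathfrak a\subset\Q[z]$ be generated by polynomials of degree at most $D$. Suppose that its zero set $Z$ is $\Q$-irreducible, has dimension $m\geq1$, and contains the origin. If $\Delta$ does not vanish identically on $Z$, then for every integer $T\geq1$,
$$\dim_\Q\Q[z]/\big(\mathfrak a+(\Delta)+\mathfrak m^T\big)\leq D^cT^{m-1}.$$
\end{lemma}
\begin{proof}
We may compute the dimension over $\C$, in the local ring $\mathcal O$ of $\C^N$ at the origin. The geometric components of $Z$ are conjugate, so $\Delta$ vanishes identically on none of them. Choose general linear forms $\ell_1,\dots,\ell_{m-1}$, and let $\mathfrak l\subset\mathfrak m$ be the ideal they generate. The zero set $X$ of $\mathfrak a+\mathfrak l$ is then a curve of pure dimension one and degree at most $D^N$, on which $\Delta$ has finitely many zeros.

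Give $X$ its reduced structure. The dimension $\mu_0$ of $\mathcal O_{X,0}/(\Delta)$ is the sum of the orders of $\Delta$ on the branches at the origin. There are at most $D^N$ branches, so $\mu_0\leq D^c$ by Lemma \ref{curve}(i). Each $z_j^{\mu_0}$ lies in the ideal of $\mathcal O$ generated by $\sqrt{\mathfrak a+\mathfrak l}$ and $\Delta$. By (E2), each $z_j^{\mu_0\mu}$ lies in the ideal generated by $\mathfrak a$, $\mathfrak l$ and $\Delta$, for some $\mu\leq D^c$. Therefore $\mathcal R=\mathcal O/(\mathfrak a,\Delta)$ satisfies
$$\dim\mathcal R/\mathfrak l\mathcal R\leq(\mu_0\mu)^N\leq D^c.$$
There are at most $T^{m-1}$ monomials of degree less than $T$ in the $\ell_j$. Filtering by the powers of $\mathfrak l$, we obtain
$$\dim\mathcal R/\mathfrak m^T\mathcal R\leq\dim\mathcal R/\mathfrak l^T\mathcal R\leq D^cT^{m-1}.$$
\end{proof}

\subsection{The descent}

\begin{lemma}\label{descent}
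There is $c_2=c_2(N,r)$ with the following property. Let $D\geq K$ and $L\geq D^{c_2}\log n$. Let $\zeta\in\Q^N$ have a common denominator at most $e^{KL}$ and satisfy
$$0<|\zeta|\leq e^{-L},\qquad|\Delta(\zeta)|\leq\exp(-D^{c_2}L).$$
Let $Z\ni\zeta$ be a $\Q$-irreducible variety which is the zero set of polynomials of size at most $D$. Then $0\in Z$ and $\dim Z\geq1$. If $\Delta$ does not vanish identically on $Z$, there is a polynomial of size at most $D^{c_2}$ that vanishes at $\zeta$ but not identically on $Z$.
\end{lemma}
\begin{proof}
The constants $c$ below do not depend on $c_2$, which is chosen last. Let $G_i$ be the given equations of $Z$. We may assume them linearly independent, so that there are at most $(D+1)^N$ of them. The integer $G_i(0)$ satisfies
$$|G_i(0)|=|G_i(0)-G_i(\zeta)|\leq n^De^{-L}<1.$$
Hence $0\in Z$. Since $Z$ is $\Q$-irreducible and has two distinct rational points, its dimension $m$ is positive.

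Suppose that $\Delta$ does not vanish identically on $Z$. Choose $m$ of the coordinates that are algebraically independent on $Z$. Let $\mathcal P$ be the space of rational polynomials in these coordinates having degree less than $k$ in each. It has dimension $k^m$, and no nonzero element vanishes identically on $Z$. Put $T=NKk+1$. We can choose $k\leq D^c$ so that $k^m$ exceeds the bound in Lemma \ref{mult}. There are then $0\neq P\in\mathcal P$ and polynomials $U_i,U$ of degree less than $T$ with
\begin{equation}\label{E}
E:=P-\sum_iU_iG_i-U\Delta\in\mathfrak m^T.
\end{equation}

Condition \eqref{E} is a homogeneous linear system in the coefficients of $P,U_i,U$, with at most $D^c$ equations and unknowns. The coefficients of $\Delta$ in degrees less than $T$ have absolute value at most $rn^{K+T}$. So the entries of the system are integers of absolute value at most $n^{D^c}$. By Cramer's rule, its solution space is spanned by integer vectors with entries at most $n^{D^c}$ in absolute value. One of these vectors has $P\neq0$. We may therefore take $P,U_i,U$ of size at most $D^c$.

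On the polydisc $|z|\leq1/n$ we have $|(1+z)^{\nu^{(l)}}|\leq e^N$, and hence $|E(z)|\leq n^{D^c}$. By \eqref{E} and Schwarz's lemma, $|E(\zeta)|\leq n^{D^c}(ne^{-L})^T$. If $c_2$ is large enough, then $|\Delta(\zeta)|\leq e^{-TL}$ and
$$|P(\zeta)|\leq n^{D^c}e^{-TL}<e^{-NKkL}.$$
But $P(\zeta)$ is a rational number with denominator at most $e^{NKkL}$. Thus $P(\zeta)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Start with $Z=\C^N$ and $D=K$. If $\Delta$ does not vanish identically on $Z$, take $P$ from Lemma \ref{descent} and replace $Z$ by a $\Q$-irreducible component of $Z\cap\{P=0\}$ through $\zeta$. The dimension drops, and by (E1) we may replace $D$ by $D^c$. There are at most $N$ steps, so $D\leq K^c$ throughout. For large enough $A$, Lemma \ref{descent} therefore applies at every stage.

The dimension never becomes zero. So we reach a $\Q$-irreducible variety $Z$ of degree at most $K^c$ that contains $0$ and $\zeta$ and on which $\Delta$ vanishes identically. In particular $\Delta(\zeta)=0$.

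The points $0$ and $\zeta$ are rational, so every geometric component of $Z$ contains both. Fix one component. If its dimension is at least $2$, intersect it with a general quadric through $0$ and $\zeta$. These quadrics have no other base point, and define an embedding away from the line joining the two points. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, the intersection is irreducible. Repeating this, we obtain an irreducible curve $X\subset Z$ of degree at most $K^c$ through $0$ and $\zeta$.

No $B_l$ vanishes identically on $X$, since $B_l(\zeta)\neq0$. We evaluate the identity of Lemma \ref{curve}(ii) at $\zeta$ and use $\hgt(1+\zeta_j)\leq KL+1$. This gives
$$\hgt\big((1+\zeta)^{\nu^{(l)}-\nu^{(l')}}\big)\leq\hgt\big((1+\zeta)^\mu\big)\leq K^cL\leq K^AL.$$
\end{proof}

\section{Medium solutions, proof of Proposition \ref{Pmed}}\label{Smed}

\subsection{Separating the exponents}
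Let $A\geq1$ be an integer for which Proposition \ref{key} holds for all $N\leq2s+2$ and $r\leq(s+1)!$. Put
$$\beta=2A+2,\qquad K_0=4s(s+2)\lceil R\rceil.$$
There are at most $(s+1)^2$ numbers $d_i$ and $|p_i-p_{i'}|$. So for some $K=K_0^{\beta^j}$ with $0\leq j\leq(s+1)^2$,
\begin{equation}\label{gap}
\text{no }d_i\text{ and no }|p_i-p_{i'}|\text{ lies in }(K,K^\beta].
\end{equation}
Since $R\geq2$, we can choose $c_1=c_1(s)$ so that $4sK^\beta\leq R^{c_1}$. The hypotheses of the proposition now give
\begin{equation}\label{L}
n>K,\qquad L:=\frac{\log Y}{4s}\geq K^\beta\log n.
\end{equation}

\medskip\noindent
\textbf{Definition of the blocks.} Let $I=\{i:d_i\leq K\}$ and $m=|I|$. By \eqref{gap}, the relation $|p_i-p_{i'}|\leq K$ is an equivalence relation on $I$. We call its equivalence classes \emph{blocks}. For a block $J$ we put $p_J=\min_{i\in J}p_i$.

\medskip
Distinct blocks satisfy $|p_J-p_{J'}|>K^\beta$. The indices $0$ and $s$ belong to $I$, and they lie in different blocks because $n>K$. So every block is a proper subset of $\{0,\dots,s\}$.

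\subsection{A small determinant}
Let $\mathcal S$ be the set of solutions in one class with $Y\leq y\leq Y^R$, and let $S=|\mathcal S|$. We must show that $S\ll_s1$. Fix $\bm x_*\in\mathcal S$. To a tuple $(\bm x_1,\dots,\bm x_m)\in\mathcal S^m$ we attach
$$u_j=t_j/t_*,\qquad\zeta=(u_1-1,\dots,u_m-1,w_1,\dots,w_m)\in\Q^{2m}.$$
By \eqref{close} we have $0<|\zeta|\leq e^{-L}$. A common denominator of $\zeta$ is
$$x_*y_1\cdots y_m\leq Y^{(s+2)R}\leq e^{KL}.$$

Consider
$$\Delta(\zeta)=\det\big(u_j^{p_i}w_j^{d_i}\big)_{i\in I,\ 1\leq j\leq m},$$
which is a polynomial in $\zeta$. All entries are at most $(1+e^{-L})^n\leq2$. To the row $i=0$, add $(a_i/a_0)t_*^{p_i}$ times the row $i$ for each other $i\in I$. Since $g(t_j,w_j)=0$, the new entries are
$$-\sum_{i\notin I}(a_i/a_0)t_j^{p_i}w_j^{d_i}.$$
By \eqref{rho}, \eqref{gap} and $Y\geq\rho^2$, they have absolute value at most $sY^{-K^\beta/2}$. Hence
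\begin{equation}\label{small}
|\Delta(\zeta)|\leq m!\,2^ms\,Y^{-K^\beta/2}\leq\exp(-K^\beta L).
\end{equation}

Let $\pi$ run over the maps from $\{1,\dots,m\}$ to the set of blocks that take each value $J$ exactly $|J|$ times. There are at most $m!$ such maps. Laplace expansion along the blocks gives
$$\Delta(\zeta)=\sum_\pi B_\pi(\zeta)\prod_{j=1}^mu_j^{p_{\pi(j)}},\qquad
B_\pi(\zeta)=\pm\prod_J\det\big(u_j^{p_i-p_J}w_j^{d_i}\big)_{i\in J,\ \pi(j)=J}.$$
As a polynomial in $\zeta$, each $B_\pi$ has degree at most $2mK$ and length at most $m!\,2^{mK}$. So it has size at most $K^2$.

\subsection{Counting tuples}
We have $u_j^{p_i}w_j^{d_i}=t_*^{-p_i}y_j^{-n}x_j^{p_i}y_j^{q_i}$. Thus each factor of $B_\pi(\zeta)$ is a nonzero multiple of a determinant considered in Lemma \ref{gp}. Apart from $O_s(S^{m-1})$ tuples, all the $B_\pi(\zeta)$ are therefore nonzero.

For each remaining tuple, \eqref{L} and \eqref{small} allow us to apply Proposition \ref{key} with $K^2$ in place of $K$. We obtain $\pi\neq\pi'$ with
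\begin{equation}\label{rel}
\hgt\Big(\prod_{j=1}^mu_j^{p_{\pi(j)}-p_{\pi'(j)}}\Big)\leq K^{2A}L.
\end{equation}

Fix $\pi\neq\pi'$ and an index $j$ with $\pi(j)\neq\pi'(j)$. Suppose that two tuples satisfy \eqref{rel} and differ only in their $j$th entries $\bm x_j$ and $\bm x_j'$. Dividing the two products, we find
$$K^\beta\,\hgt(t_j/t_j')\leq2K^{2A}L,$$
so $\hgt(t_j/t_j')<L$. On the other hand $|t_j/t_j'-1|\leq e^{-L}$ by \eqref{close}. It follows that $t_j=t_j'$.

At most $s$ solutions share a value of $t$, so at most $sS^{m-1}$ tuples satisfy \eqref{rel} for this pair $\pi,\pi'$. Altogether $S^m\ll_sS^{m-1}$, and hence $S\ll_s1$.\qed

\section{Large solutions, proof of Proposition \ref{Plarge}}\label{Slarge}

In this section the implied constants are absolute. We assume that $n\geq128s$ and that $n$ exceeds a suitable absolute constant. Put $\HH=\log2H$, so that $\log\|g\|\leq s\HH$.

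Suppose that the proposition fails for $\bm x_1,\bm x_2$. Write $q=y_1$ and $k=\lceil n\log y_2/\log q\rceil$. Then
\begin{equation}\label{par}
\log q\geq n^8\HH,\qquad k>n^5,\qquad q^{k-1}<y_2^n\leq q^k,\qquad|t_1-t_2|\leq q^{-1/(4s)}.
\end{equation}

\subsection{Vanishing at a solution}

\begin{lemma}\label{res}
Let $\bm x$ be a solution, and let $Q\in\Z[T,W]$ not be divisible by $g$. If $Q(t,w)=0$, then
\begin{equation}\label{resb}
l\log y\leq n\log\|Q\|+(\deg_TQ)\log\|g\|
\end{equation}
holds with $l=1$.

More generally, suppose that $T(z),W(z)\in\Q[[z]]$ satisfy $g(T(z),W(z))=0$ and that $W(z)-w$ has order $1$. If $Q(T(z),W(z))$ has order at least $l$, then \eqref{resb} holds. In particular this series is not zero.
\end{lemma}
\begin{proof}
The resultant of $g$ and $Q$ with respect to $T$ is a nonzero element of $\Z[W]$. It lies in the ideal $(g,Q)$ and has length at most $\|Q\|^n\|g\|^{\deg_TQ}$. It vanishes to order at least $l$ at $1/y$. By Gauss's lemma it is divisible by $(yW-1)^l$ in $\Z[W]$, so $y^l$ divides its leading coefficient.
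\end{proof}

\subsection{The auxiliary polynomial}
Let $\V_m$ be the rational span of the monomials $T^iW^j$ with $0\leq i<n$ and $0\leq j<m$. We regard $\V_m\otimes\V_{m'}$ as a space of polynomials in $T_1,W_1,T_2,W_2$. A polynomial in these variables is called \emph{reduced} if it has degree less than $n$ in each of $T_1,T_2$. Put $g_i=g(T_i,W_i)$ and $M=32sk$.

\begin{lemma}\label{aux}
There are reduced integer polynomials $P,U,V_1,V_2$ of length at most $\exp(O(kn^2\HH))$ such that $0\neq P\in\V_k\otimes\V_n$ and
\begin{equation}\label{cong}
P\equiv(T_1-T_2)^MU+W_1^{8k}V_1+W_2^{8n}V_2\pmod{(g_1,g_2)}.
\end{equation}
\end{lemma}
\begin{proof}
The algebra
$$\mathcal E=\Q[T_1,W_1,T_2,W_2]/(g_1,g_2,W_1^{8k},W_2^{8n})$$
has the monomials of $\V_{8k}\otimes\V_{8n}$ as a basis. Its dimension is $64kn^3$. Let $\Theta$ be multiplication by $a_s^M(T_1-T_2)^M$ on $\mathcal E$.

If $U_0$ is a reduced integer polynomial, then $a_s(T_1-T_2)U_0$ is congruent modulo $(g_1,g_2)$ to a reduced integer polynomial of length at most $2\|g\|\|U_0\|$. Hence the matrix of $\Theta$ has integer entries of absolute value at most $(2\|g\|)^M=\exp(O(kn^2\HH))$.

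Monomial ideals in $W_1,W_2$ give a filtration of $\mathcal E$ with $64kn$ successive quotients, each isomorphic to
$$\Q[T_1,T_2]/(F(T_1,1),F(T_2,1)).$$
On this quotient, the eigenvalue $0$ of $T_1-T_2$ has algebraic multiplicity $\sum_\alpha\mu_\alpha^2\leq sn$, where the $\mu_\alpha$ are the multiplicities of the roots of $F(T,1)$. Therefore
$$\dim\ker\Theta\leq64skn^2\leq kn^3/2.$$

Choose at most $kn^3/2$ coordinates on $\mathcal E$ that vanish simultaneously on no nonzero element of $\ker\Theta$. We require that these coordinates of $U_0\in\mathcal E$ vanish, and that $\Theta U_0\in\V_k\otimes\V_n$. This gives at most $(63+\frac12)kn^3$ linear equations in $64kn^3$ unknowns. Siegel's lemma provides an integer solution $U_0\neq0$ of length $\exp(O(kn^2\HH))$. By construction $P=\Theta U_0\neq0$.

Put $U=a_s^MU_0$. The reduction of $(T_1-T_2)^MU$ modulo $(g_1,g_2)$ is an integer polynomial of length $\exp(O(kn^2\HH))$. It differs from $P$ by terms divisible by $W_1^{8k}$ or $W_2^{8n}$. This gives \eqref{cong}.
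\end{proof}

\subsection{Expansion at the smaller solution}
Put $\kappa=q^ng_T(t_1,w_1)\in\Z$. Then $\kappa\neq0$, since otherwise Lemma \ref{res} with $Q=g_T$ would give $\log q=O(n^2\HH)$.

The polynomial $q^ng(t_1+\xi,w_1+z)$ has integer coefficients and no constant term, and its coefficient of $\xi$ is $\kappa$. Its length is at most $(2q)^n\|g\|\leq q^{n+1}$. Consequently $|\kappa|\leq q^{n+1}$, and
$$\kappa^{-2}q^ng(t_1+\kappa\xi,w_1+\kappa^2z)=\xi-\Phi(\xi,z),$$
where $\Phi\in\Z[\xi,z]$, every monomial of $\Phi$ is divisible by $z$ or $\xi^2$, and $\|\Phi\|\leq\Lambda:=q^{3n^2}$.

Solving $\xi=\Phi(\xi,z)$ recursively gives a series $\xi(z)\in z\Z[[z]]$. For $|z|\leq\Lambda^{-4}$ and $|\xi|=\Lambda^{-2}$ we have $|\Phi|\leq\Lambda^{-3}$. By Rouch\'e's theorem, $\xi(z)$ is holomorphic on the disc $|z|\leq\Lambda^{-4}$ and satisfies $|\xi(z)|\leq\Lambda^{-2}$ there. Put
$$T(z)=t_1+\kappa\xi(z),\qquad W(z)=w_1+\kappa^2z.$$
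On this disc $g(T(z),W(z))=0$, and by \eqref{par},
$$|T(z)|\leq2,\qquad|W(z)|\leq2/q,\qquad|T(z)-t_2|\leq2q^{-1/(4s)}.$$

The series
$$\psi(z)=q^{k+n}y_2^{2n}P(T(z),W(z),t_2,w_2)$$
has integer coefficients, because $P\in\V_k\otimes\V_n$. By \eqref{par} and \eqref{cong}, on the disc we have
$$|\psi(z)|\leq\exp(O(kn^2\HH))\,q^{3k+n}q^{8-8k}\leq q^{-4k}.$$
By Cauchy's inequality, the coefficient of $z^j$ in $\psi$ has absolute value at most $q^{12n^2j-4k}$. Hence
\begin{equation}\label{ord}
\operatorname{ord}_{z=0}\psi\geq k/(3n^2).
\end{equation}

\subsection{The contradiction}
We first check that $P(T,W,t_2,w_2)$ is not the zero polynomial. Otherwise, a nonzero coefficient $Q\in\V_n$ of $P$, viewed as a polynomial in $T_1,W_1$, would vanish at $(t_2,w_2)$. Lemma \ref{res} would then give $\log y_2=O(kn^3\HH)$, whereas $\log y_2>(k-1)n^7\HH$ by \eqref{par}.

Now view $P$ as a polynomial in $T_2,W_2$. From its coefficients choose a basis $P_1,\dots,P_r\in\V_k$ of their span, so that $r\leq n^2$. We have just seen that $\psi$ is a nontrivial linear combination of the series $P_j(T(z),W(z))$. These series are linearly independent by Lemma \ref{res}, since no nonzero element of $\V_k$ is divisible by $g$. Their Wronskian is therefore nonzero. By \eqref{ord} its order is at least
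$$k/(3n^2)-r\geq k/(4n^2).$$

Let $\partial=g_T\partial_W-g_W\partial_T$, and put
$$Q=\det\big(\partial^{\,i-1}P_j\big)_{1\leq i,j\leq r}\in\Z[T,W].$$
Along the parametrization, $\partial$ acts as $\kappa^{-2}g_T\,d/dz$, and $g_T$ is a unit in $\Q[[z]]$. So $Q(T(z),W(z))$ is a unit times the Wronskian above. In particular, $g$ does not divide $Q$.

We have $\deg_TQ\leq r^2n\leq n^5$. All entries of the determinant have total degree at most $2k$, so each application of $\partial$ multiplies the length by at most $4kn\|g\|$. Hence $\log\|Q\|=O(kn^4\HH)$. Lemma \ref{res} now gives
$$\frac{k}{4n^2}\log q=O(kn^5\HH),$$
that is, $\log q=O(n^7\HH)$. For large $n$ this contradicts \eqref{par}.\qed

\end{document}
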